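# Pulse-driven correlated model atom: The sign effect in the energy shift to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

A model atom absorbs different energies from a quadrupolar pulse and from the same pulse with reversed sign. For two particles and a $\mathrm{sech}^2$ pulse, Nagy and Aldazabal found that at high speed the repulsive sign deposits more. We prove this inequality at every speed and every field strength. It holds for any number of particles with harmonic and inverse-square interactions, in any stationary state, and for every integrable pulse that is a positive superposition of centered Gaussians. This class includes $\mathrm{sech}^2$, Gaussian and Lorentzian pulses, and the out-of-plane quadrupole field of a passing bare or screened charge. A simultaneous dipole pulse is allowed. The energy shift is an entire function of the repulsive field strength, with positive Taylor coefficients from the second order on. The cubic term is therefore a strict lower bound on the exact sign effect. For the purely harmonic ground state we also prove that the exact sign effect exceeds its Hartree–Fock and natural-orbital estimates by at least the inverse purity of the one-matrix. For the natural-orbital estimate this factor is optimal.

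## I. Introduction

Since Bohr [1], the harmonically bound electron has been a standard model for the energy that a swift charge leaves in an atom. In lowest order this energy is even in the projectile charge $Z_1$. The different ranges of positive and negative mesons [2] showed that the true energy loss is not. Ashley, Ritchie and Brandt [3] traced a $Z_1^3$ term to the interplay of the dipole and quadrupole fields in distant collisions. Hill and Merzbacher [4] confirmed it quantum mechanically, and higher orders were later reached numerically [5].

The quadrupole field has a sign effect of its own. Volya and Esbensen [6] studied it for an oscillator in a Coulomb collision, in second Born order and numerically, and found that a repulsive projectile excites more strongly. Nagy and Aldazabal [7] brought in correlation. They solved Heisenberg's two-particle model [8] for a $\mathrm{sech}^2$ pulse and extracted a high-speed asymmetry of the same sign. They also compared three independent-particle approximations with the exact shift, and pointed out that one cannot tell in advance on which side of it such an approximation falls.

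These findings rest on low-order expansions, numerical examples, or one solvable pulse. To our knowledge, it has remained open whether the sign persists for strong or slow pulses of other shapes. It need not: a rectangular pulse can reverse it. We show that it does persist, order by order and nonperturbatively, for a large class of pulses and for $N$ correlated particles. This is Eq. (21). The same argument gives the one-sided estimates in Eqs. (26) and (27).

Several of our tools are known. The reduction of the driven quantum oscillator to a classical equation is standard [9], and so is its extension to inverse-square interactions [10]. Equations for products of solutions go back to Appell. Hartman [11] used them to prove monotonicity properties when the coefficient is completely monotone in time, a hypothesis that excludes a smooth pulse maximum. Gaussian averaging is the classical way to pass from wave equations to heat equations [12]. The step on which our results turn is that this average, applied to the derivative of a product of solutions, obeys an equation with a positive kernel, Eq. (16).

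Sections II and III define the target and the field. Section IV contains the derivations and results, and Section V a summary. Atomic units are used.

## II. The target: An $N$-particle correlated model system

We take $N\ge2$ particles in any spatial dimension, with any statistics, and

$$
H_0=\sum_i\Big(\frac{p_i^2}{2}+\frac{\omega_0^2r_i^2}{2}\Big)+\sum_{i<j}\Big(-\frac{\lambda\omega_0^2}{2}|\mathbf r_i-\mathbf r_j|^2+\frac{\kappa}{|\mathbf r_i-\mathbf r_j|^2}\Big). \tag{1}
$$

Here $\lambda<1/N$ and $\kappa\ge0$, and the inverse-square term has its usual scale-invariant boundary condition. The model of Ref. [7] is the case $N=2$, $\kappa=0$ in one dimension.

Put $\mathbf X=N^{-1/2}\sum_i\mathbf r_i$, $I_1=X^2$ and $I_2=\sum_ir_i^2-X^2$. Since $\sum_{i<j}|\mathbf r_i-\mathbf r_j|^2=NI_2$, the Hamiltonian splits into two commuting parts,

$$
H_0=\sum_{a=1}^2\Big(T_a+\tfrac12\omega_a^2I_a\Big),\qquad \omega_1=\omega_0,\quad \omega_2=\omega_0\sqrt{1-N\lambda}. \tag{2}
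$$

The operator $T_1$ is the center-of-mass kinetic energy, and $T_2$ is the internal kinetic energy plus the inverse-square term. Both are homogeneous of degree $-2$. Hence, with $D_a=i[T_a,I_a]$,

$$
i[T_a,D_a]=4T_a,\qquad i[I_a,D_a]=-4I_a . \tag{3}
$$

The initial state may be any eigenstate of $H_0$, or any mixture of eigenstates with finite energy $E$. Write $q_a=\langle I_a\rangle>0$ and $q=q_1+q_2=\langle\sum_ir_i^2\rangle$. Commutators with $H_0$ have zero mean in such a state. So $\mathbf X$ and its momentum have zero mean, and

$$
\langle D_a\rangle=0,\qquad \langle T_a\rangle=\tfrac12\omega_a^2q_a,\qquad E=\omega_1^2q_1+\omega_2^2q_2 . \tag{4}
$$

For the comparison with independent particles we use the spatially symmetric ground state in one dimension with $\kappa=0$. We call it the Heisenberg ground state. It has one mode of frequency $\omega_1$ and $N-1$ modes of frequency $\omega_2$, so $q_1=1/(2\omega_1)$ and $q_2=(N-1)/(2\omega_2)$. Let a bar denote the average over these $N$ modes, and define

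$$
\frac1{\omega_d}=\overline{\omega^{-1}},\qquad \omega_e^2=\overline{\omega^2},\qquad \omega_w^2=\overline{\omega}\,\omega_d . \tag{5}
$$

For $N=2$ these are the three frequencies of Ref. [7]. A product of oscillator ground states minimizes the energy at $\omega_e$ (Hartree–Fock) and reproduces the exact density at $\omega_d$ (Kohn–Sham).

The one-matrix $\Gamma$, normalized to unit trace, is a real Gaussian with $\langle x^2\rangle=1/(2\omega_d)$ and $\langle p^2\rangle=\overline\omega/2$. It is therefore a thermal state of an oscillator with squared frequency $\langle p^2\rangle/\langle x^2\rangle=\omega_w^2$. The eigenfunctions of that oscillator are the natural orbitals, and the purity is $(4\langle x^2\rangle\langle p^2\rangle)^{-1/2}$. For $\lambda\ne0$ the inequalities between the harmonic, arithmetic and quadratic means give the ordering in

$$
\omega_d<\omega_w<\omega_e,\qquad \mathrm{Tr}\,\Gamma^2=\frac{\omega_d}{\omega_w},\qquad \frac Eq=\omega_w^2 . \tag{6}
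$$

## III. The perturbation: Superpositions of Gaussian pulses

We add to $H_0$ a quadrupolar pulse and, optionally, a dipole pulse,

$$
H'(t)=-\tfrac12\,g\,F(t)\sum_ir_i^2-f_0\tilde F(t)\sum_ix_i . \tag{7}
$$

In the notation of Ref. [7], $g=-\Lambda\omega_0^2$ and $f_0=0$. Thus $g>0$ is repulsive and softens the binding, while $g<0$ is attractive. Both $g$ and $f_0$ are arbitrary real numbers. In particular, the pulse may temporarily invert the confinement, a case excluded in Ref. [7].

We call $F$ *admissible* if

$$
F(t)=\int_0^\infty e^{-t^2/\theta}\,d\mu(\theta),\qquad \int_0^\infty\sqrt\theta\,d\mu(\theta)<\infty , \tag{8}
$$

with a probability measure $\mu$ on $(0,\infty)$. We assume that $F$ and $\tilde F$ are admissible, with measures $\mu$ and $\tilde\mu$.

Bernstein's theorem [13] says that the completely monotone functions, those whose derivatives alternate in sign, are the Laplace transforms of positive measures. So a continuous even pulse with $F(0)=1$ is admissible exactly when it is integrable and completely monotone as a function of $t^2$. Rescaling time preserves this property, so the duration is arbitrary. The class contains:

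- $e^{-|t|^p}$ for $0<p\le2$;
- $(1+t^2)^{-\nu}$ for $\nu>1/2$;
- $\mathrm{sech}^2t$, because $\mathrm{sech}\,t=\prod_{k\ge1}[1+4t^2/((2k-1)^2\pi^2)]^{-1}$ and products and limits preserve complete monotonicity.

It also contains the field of a passing charge. Let a projectile with impact parameter $b$ and velocity $v$ act through $-Z_1\phi(r^2)$, with $\phi$ completely monotone and nonconstant. Examples are $1/r$ and $e^{-kr}/r$. For a displacement $x$ normal to the collision plane the dipole term vanishes, and the quadrupole term is $-Z_1\phi'(b^2+v^2t^2)\,x^2$. Its time dependence is admissible, and $g=2Z_1\phi'(b^2)$ is positive for a negative projectile.

Both parts of Eq. (2) lead to the classical equation

$$
\ddot y+[\Omega^2-gF(t)]\,y=0, \tag{9}
$$

with $\Omega=\omega_1$ or $\omega_2$. The logarithmic derivative of $\dot y^2+\Omega^2y^2$ is at most $|g|F/\Omega$ in modulus, and $F$ is integrable. Every solution is therefore bounded together with its derivative, and tends to a free oscillation as $t\to\pm\infty$.

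## IV. Results and discussion

We first express the energy shift through real solutions of Eq. (9). Let $\xi$ be the solution that behaves as $e^{i\Omega t}$ for $t\to-\infty$ and as $A_+e^{i\Omega t}+A_-e^{-i\Omega t}$ for $t\to\infty$. Its Wronskian gives $|A_+|^2-|A_-|^2=1$.

Take $f_0=0$ for the moment, and put $Q=\omega_a^2-gF$. By Eq. (3), the Heisenberg equations close:

$$
\frac{d\langle I_a\rangle}{dt}=\langle D_a\rangle,\qquad
\frac{d\langle D_a\rangle}{dt}=4\langle T_a\rangle-2Q\langle I_a\rangle,\qquad
\frac{d\langle T_a\rangle}{dt}=-\frac Q2\langle D_a\rangle . \tag{10}
$$

The solution with the initial values (4) is

$$
\langle I_a\rangle=q_a|\xi|^2,\qquad \langle D_a\rangle=2q_a\,\mathrm{Re}(\xi^*\dot\xi),\qquad \langle T_a\rangle=\tfrac12q_a|\dot\xi|^2 .
$$

Part $a$ thus gains the energy $2q_a\omega_a^2|A_-|^2$.

Let $c$ and $s$ be the even and odd solutions of Eq. (9) with $c(0)=\dot s(0)=1$, and define

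$$
M=\lim_{t\to\infty}(\dot c\dot s+\Omega^2cs),\qquad
S=\lim_{t\to\infty}(\dot s^2+\Omega^2s^2),\qquad
C=\int_0^\infty\tilde F\,c\,dt . \tag{11}
$$

For $t\to\infty$ write $c\simeq\gamma e^{i\Omega t}+\text{c.c.}$ and $s\simeq\sigma e^{i\Omega t}+\text{c.c.}$ Then $M=4\Omega^2\mathrm{Re}(\gamma\sigma^*)$ and $S=4\Omega^2|\sigma|^2$. The Wronskian of $c$ and $s$ gives $4\Omega\,\mathrm{Im}(\gamma\sigma^*)=1$. Parity fixes the behavior at $t\to-\infty$ and shows that $\xi=2i\Omega(\sigma c+\gamma s)$. Hence $A_-=iM/\Omega$.

The dipole pulse adds a classical displacement $\sqrt N\eta(t)$ to the center-of-mass operator. Here $\ddot\eta+(\omega_1^2-gF)\eta=f_0\tilde F$, and $\eta$ starts from rest. The undisplaced operator has zero mean, so the extra energy is $\frac N2\lim(\dot\eta^2+\omega_1^2\eta^2)$. With $\chi(t)=\xi(-t)$, integrate the identity $(\dot\eta\chi-\eta\dot\chi)^{\textstyle\cdot}=f_0\tilde F\chi$ over all times. The limit equals $|f_0\int\tilde F\xi\,dt|^2=4f_0^2SC^2$. The total shift is therefore

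$$
\Delta E_t(g)=2\sum_{a=1}^2q_aM^2(g,\omega_a)+2Nf_0^2\,S(g,\omega_1)\,C^2(g,\omega_1). \tag{12}
$$

For one mode in its ground state and $f_0=0$, this is the known expression $M^2/\Omega=\Omega R/(1-R)$, with $R=|A_-/A_+|^2$ [7,9].

We now show that $M$, $S$ and $C$ have positive expansions in $g$. Let $y$ be $c$ or $s$, and put $\varepsilon=\dot y(0)$, which is $0$ or $1$, respectively. Define $P=ys$ and $J=\dot y\dot s+\Omega^2P$. Then $J(\infty)$ equals $M$ for $\varepsilon=0$ and $S$ for $\varepsilon=1$. Equation (9) gives

$$
\dot J=gF\dot P,\qquad \ddot P=2J-4\Omega^2P+2gFP, \tag{13}
$$

with $P(0)=0$, $\dot P(0)=1-\varepsilon$ and $J(0)=\varepsilon$.

The function $\dot P$ oscillates, so we average it with a Gaussian of variable width:

$$
u(\tau)=\int_0^\infty G_\tau(t)\,\dot P(t)\,dt,\qquad G_\tau(t)=\frac{2}{\sqrt{\pi\tau}}\,e^{-t^2/\tau}. \tag{14}
$$

The weight has unit integral, so $u$ is bounded and $u(0^+)=1-\varepsilon$. Because $\partial_\tau G_\tau=\frac14\ddot G_\tau$ and $\dot G_\tau(0)=0$,

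$$
u'(\tau)=-\frac14\int_0^\infty\dot G_\tau\,\ddot P\,dt .
$$

Multiplying the weight by a Gaussian only narrows it. With $\rho=\theta/(\theta+\tau)\in(0,1)$,

$$
e^{-t^2/\theta}G_\tau=\rho^{1/2}G_{\rho\tau},\qquad e^{-t^2/\theta}\dot G_\tau=\rho^{3/2}\dot G_{\rho\tau}. \tag{15}
$$

Introduce the operators $(L_pu)(\tau)=\int\rho^p\,u(\rho\tau)\,d\mu(\theta)$. Integration by parts, with Eqs. (8), (13) and (15), gives

$$
\begin{aligned}
-\int_0^\infty\dot G_\tau P\,dt&=u,\\
-\int_0^\infty\dot G_\tau FP\,dt&=L_{3/2}u,\\
-\int_0^\infty\dot G_\tau J\,dt&=\frac{2\varepsilon}{\sqrt{\pi\tau}}+gL_{1/2}u .
\end{aligned}
$$

All these integrals converge absolutely, since $P$, $\dot P$ and $J$ are bounded. Inserting $\ddot P$ from Eq. (13), we obtain

$$
u'+\Omega^2u=\frac{\varepsilon}{\sqrt{\pi\tau}}+g\,Lu,\qquad L=\tfrac12\big(L_{1/2}+L_{3/2}\big). \tag{16}
$$

The operator $L$ has a positive kernel of total weight at most one. It does not depend on $\Omega$, and it involves $u$ only at arguments below $\tau$.

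In integral form Eq. (16) reads $u=u_0+gVu$, where

$$
\begin{aligned}
u_0(\tau)&=(1-\varepsilon)e^{-\Omega^2\tau}+\varepsilon\int_0^\tau\frac{e^{-\Omega^2(\tau-\tau')}}{\sqrt{\pi\tau'}}\,d\tau',\\
(Vu)(\tau)&=\int_0^\tau e^{-\Omega^2(\tau-\tau')}(Lu)(\tau')\,d\tau' .
\end{aligned} \tag{17}
$$

By induction, $|V^nu(\tau)|\le(\tau^n/n!)\sup_{[0,\tau]}|u|$. Hence $u=\sum_{n\ge0}g^nV^nu_0$ for every real $g$. Each $V^nu_0$ is strictly positive for $\tau>0$.

To return to $J(\infty)$, integrate the first equation in (13) and use $e^{-t^2/\theta}=\frac12\sqrt{\pi\theta}\,G_\theta(t)$:

$$
J(\infty)=\varepsilon+\frac{\sqrt\pi}{2}\,g\int\sqrt\theta\,u(\theta)\,d\mu(\theta). \tag{18}
$$

This is finite because $u$ is bounded. For $g>0$ the series for $u$ can be integrated term by term, by monotone convergence. The resulting power series thus converges for all $g>0$. For $g<0$ termwise integration is justified by domination with the series at $|g|$.

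The quantity $C$ is simpler. The average $w(\tau)=\int_0^\infty G_\tau c\,dt$ has $w(0^+)=1$. Since $\dot c(0)=0$, it satisfies

$$
w'+\tfrac14\Omega^2w=\tfrac14\,g\,L_{1/2}w .
$$

Also $C=\frac{\sqrt\pi}2\int\sqrt\theta\,w(\theta)\,d\tilde\mu(\theta)$, so the same iteration applies. We have shown that, for all real $g$,

$$
M=\sum_{n\ge1}m_ng^n,\qquad S=\sum_{n\ge0}s_ng^n,\qquad C=\sum_{n\ge0}c_ng^n,\qquad m_n,\,s_n,\,c_n>0 . \tag{19}
$$

The iteration also determines how $m_n$ depends on frequency. For $\varepsilon=0$, Eqs. (17) and (18) express $m_n$ as a multiple integral with a positive weight. The frequency enters only through a product of exponentials, of the form $e^{-\Omega^2x}$ with $x>0$. Therefore

$$
m_n(\Omega)=\int_{(0,\infty)}e^{-\Omega^2x}\,d\nu_n(x), \tag{20}
$$

where $\nu_n$ is a nonzero positive measure independent of $\Omega$.

Substituting Eq. (19) into Eq. (12) proves our main result.

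> **Sign effect to all orders.** For the target (1) in any stationary state of finite energy, and for any admissible pulses, $\Delta E_t(g)=\sum_{n\ge0}e_ng^n$ for all real $g$. The coefficients $e_n$ are strictly positive for $n\ge2$. The coefficients $e_0$ and $e_1$ vanish if $f_0=0$ and are positive otherwise. Consequently, for every $g>0$,
> $$
> \Delta E_t(g)-\Delta E_t(-g)=2\sum_{n\ \mathrm{odd}}e_ng^n>2e_1g+2e_3g^3>0 . \tag{21}
> $$

Every partial sum of the odd series is a lower bound, and the sign effect increases strictly with the field strength. The dipole term in Eq. (12) is even in $f_0$, so Eq. (21) also holds when both fields are reversed, as under charge conjugation. Within our class, the dipole–quadrupole interference and the pure quadrupole term both favor the sign that softens the binding.

The cubic bound is explicit. For $y=c$, expanding Eq. (13) gives

$$
\dot P=\cos2\Omega t+\frac g\Omega\,\sin2\Omega t\int_0^tF\,dt'+O(g^2).
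$$

Since $M=g\int_0^\infty F\dot P\,dt$, it follows that

$$
m_1=\int_0^\infty F\cos2\Omega t\,dt,\qquad
m_2=\frac1\Omega\int_0^\infty F(t)\sin2\Omega t\int_0^tF(t')\,dt'\,dt . \tag{22}
$$

For any $f_0$, any pulse duration and any $g>0$, we then have

$$
\Delta E_t(g)-\Delta E_t(-g)>8g^3\sum_{a=1}^2q_a\,m_1(\omega_a)\,m_2(\omega_a). \tag{23}
$$

At strong coupling the asymmetry becomes very large. Take $f_0=0$ and the attractive strength $-g<0$. Then $Q=\Omega^2+gF$ decreases for $t>0$, and so does $\dot y^2+Qy^2$, whose derivative is $\dot Qy^2$. Applying this to $c$ and $s$ gives $4\Omega^2|\gamma|^2\le\Omega^2+g$ and $4\Omega^2|\sigma|^2\le1$. Since $M^2+\Omega^2=16\Omega^4|\gamma\sigma|^2$, we find $\Delta E_t(-g)\le2qg$. (Bounds of this type are known in scattering theory [14].) The repulsive shift, by contrast, exceeds $e_ng^n$ for every $n\ge2$. The ratio of the two shifts thus outgrows every power of $g$.

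The solvable pulse provides a check. For $F=\mathrm{sech}^2(t/t_0)$, Eq. (29) of Ref. [7] is equivalent to

$$
M=\frac{\Omega\cos\big(\frac\pi2\sqrt{1-4gt_0^2}\big)}{\sinh\pi\Omega t_0}
=\frac{\pi\Omega t_0^2\,g}{\sinh\pi\Omega t_0}\prod_{k\ge1}\Big(1+\frac{gt_0^2}{k(k+1)}\Big). \tag{24}
$$

All its Taylor coefficients are positive, and $m_2=t_0^2m_1$, as Eq. (22) requires. For this one pulse the sign inequality can be read off from the product. The derivation above needs no closed form.

Consider next a bare charge passing a one-dimensional atom oriented normal to the collision plane. Here $g=-Z_1/b^3$ and $F=(1+t^2/t_0^2)^{-3/2}$, with $t_0=b/v$. With $\zeta=2\Omega b/v$, Eq. (22) gives $m_1=t_0\,\zeta K_1(\zeta)$ and $m_2=\frac\pi2t_0^3e^{-\zeta}$, where $K_1$ is the modified Bessel function. Within the quadrupole approximation, each ground-state mode therefore obeys

$$
\Delta E\big|_{-|Z_1|}-\Delta E\big|_{+|Z_1|}>\frac{4\pi|Z_1|^3}{b^4v^5}\,K_1(\zeta)\,e^{-\zeta} \tag{25}
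$$

at every nonzero charge, impact parameter and velocity. This proves in general the out-of-plane enhancement found in Ref. [6]. In the sudden limit our coefficients give $M^2\propto1+\pi gt_0^2$. Equation (52) of that preprint has the same sign, but $4/3$ in place of $\pi$.

We turn to the role of correlation, with $f_0=0$ and $g>0$. Let $\mathcal E$ denote either the repulsive shift $\Delta E_t(g)$ or the sign effect $\Delta E_t(g)-\Delta E_t(-g)$. By Eq. (12), $\mathcal E=2\sum_aq_a\Phi(\omega_a^2)$, where $\Phi(\Omega^2)$ is $M^2(g,\Omega)$ or $M^2(g,\Omega)-M^2(-g,\Omega)$, respectively.

In both cases $\Phi$ is a sum of products $m_jm_k$ with positive weights. By Eq. (20), it is the Laplace transform of a nonzero positive measure on $(0,\infty)$. It is therefore positive, strictly decreasing and strictly convex in $\Omega^2$. Jensen's inequality with the weights $q_a/q$, together with Eq. (4), gives

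$$
\mathcal E\ \ge\ 2q\,\Phi(E/q), \tag{26}
$$

with equality only for $\lambda=0$. This bound holds in every stationary state of Eq. (1). It needs only the energy and the second moment of the density.

Now take the Heisenberg ground state. An independent-particle model with frequency $\omega_j$, $j=d,e,w$, predicts $\mathcal E^{(j)}=N\Phi(\omega_j^2)/\omega_j$. By Eq. (6), the right side of Eq. (26) is $N\Phi(\omega_w^2)/\omega_d=\mathcal E^{(w)}/\mathrm{Tr}\,\Gamma^2$. Moreover, $\omega_w<\omega_e$ and the decrease of $\Phi$ imply $\mathcal E^{(w)}>\mathcal E^{(e)}$. This proves our second result.

> **Enhancement by correlation.** In the Heisenberg ground state with $\lambda\neq0$, for every $N\ge2$, every admissible quadrupolar pulse and every $g>0$, both the repulsive shift and the sign effect satisfy
> $$
> \mathcal E>\frac{\mathcal E^{(w)}}{\mathrm{Tr}\,\Gamma^2}>\frac{\mathcal E^{(e)}}{\mathrm{Tr}\,\Gamma^2}. \tag{27}
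> $$

The factor in the first inequality cannot be increased. For the pulse in Eq. (24), both choices of $\Phi$ are proportional to $\Omega^2/\sinh^2(\pi\Omega t_0)$. As $t_0\to0$ this loses its dependence on $\Omega$, so $\mathcal E/\mathcal E^{(w)}\to1/\mathrm{Tr}\,\Gamma^2$.

For the frequencies $\omega_1=3$ and $\omega_2=3/2$ used in Ref. [7], the factor is $3/(2\sqrt2)\approx1.06$. It diverges as $\lambda\to1/N$. The Kohn–Sham estimate is not one-sided, as the crossing reported in Ref. [7] shows. Replacing $\omega_d$ by $\omega_w$ inside $\Phi$, while keeping the prefactor $N/\omega_d$, turns it into a guaranteed lower bound.

Finally, some condition on the pulse shape is necessary. For a rectangular pulse of half-width $t_0$, Eq. (13) gives $M=g\sin(2kt_0)/(2k)$, with $k^2=\Omega^2-g$. Take $\lambda=f_0=0$, a small $g>0$, and $2kt_0=\pi$. The repulsive pulse then leaves no energy, while the attractive one does.

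The representation (20) in fact characterizes the admissible class. Suppose that it holds for $m_1$, for a continuous, even, integrable $F$ with $F(0)=1$. The measure $\nu_1$ is finite because $m_1$ is bounded. Since $\int_0^\infty G_\theta\cos2\Omega t\,dt=e^{-\Omega^2\theta}$, uniqueness of the Fourier transform gives $F=\int G_\theta\,d\nu_1(\theta)$, which is Eq. (8). We do not claim that admissibility is necessary for the sign inequality alone.

## V. Summary

We have proved that a repulsive quadrupolar pulse deposits more energy in a correlated model atom than the corresponding attractive pulse. The inequality holds at all speeds and strengths, for any particle number and stationary state, and for every integrable positive superposition of centered Gaussians in time. A dipole pulse from the same class may act simultaneously. Every odd order of perturbation theory contributes with the same sign. For the Heisenberg ground state, the Hartree–Fock and natural-orbital models underestimate the effect by at least the inverse purity of the one-matrix.

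These results do not cover Coulomb repulsion between the bound particles. Nor do they cover the in-plane quadrupole components of a Coulomb collision, which change sign in time. They therefore do not fix the sign of the total stopping-power difference in real helium, for which both would have to be included.
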